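\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
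\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nonexistence of Smooth Axisymmetric Leray Profiles]{Nonexistence of Smooth
Axisymmetric Self-Similar Solutions with the Leray Exponent\\
for the Three-Dimensional Euler System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Euler system, self-similar singularity, Leray exponent, axisymmetric flow,
swirl, low regularity, Liouville theorem, density-dependent flow, Boussinesq system.}

\begin{abstract}
This paper concerns self-similar singularities of the three-dimensional
incompressible Euler system with the Leray exponent $\gamma=\frac12$, the only
exponent for which circulation is scale invariant. We set up a framework for planar
self-similar flows that transport a scalar without amplifying it. It covers
axisymmetric Euler flows with swirl at $\gamma=\frac12$, two-dimensional
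density-dependent Euler flows at every exponent, and Boussinesq flows at their
critical exponent. We prove that a nonconstant axisymmetric Leray profile with
sublinear growth fails to be $C^\infty$ near some circle off the axis. No decay,
sign, outgoing, or nondegeneracy condition is imposed. Hence a smooth axisymmetric
self-similar singularity requires $\gamma>\frac12$, which settles for smooth profiles
the endpoint case of the bound $\gamma\ge\frac12$ of Constantin, Ignatova, and Vicol.
We also show that the two-dimensional density-dependent Euler system has no
nontrivial smooth self-similar singularity with positive density and sublinear
velocity. The proof combines a flux identity for the pseudo-velocity, the selection of
an innermost streamline, and commutator estimates which show that this streamline is
analytic.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the regularity of backward self-similar solutions of the incompressible
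Euler system at the Leray exponent, in a setting that also contains the
density-dependent Euler system and the Boussinesq system.
In 1934, Leray \cite{Leray} asked whether a viscous flow can become singular at a time
$T$ in the form
\begin{equation}\label{ansatz}
\uu(\x,t)=(T-t)^{\gamma-1}\,\U\Big(\frac{\x}{(T-t)^{\gamma}}\Big)
\end{equation}
with $\gamma=\frac12$. Ne\v{c}as--R\r{u}\v{z}i\v{c}ka--\v{S}ver\'ak \cite{NRS} and
Tsai \cite{Tsai} showed that it cannot, under mild integrability or local energy
assumptions. Their proofs use a maximum principle for the head pressure, which is lost
when the viscosity is dropped. For the Euler system, every $\gamma>0$ is compatible
with scaling. The value $\gamma=\frac12$ is still distinguished, since it is the only
one for which the circulation conserved by Kelvin's theorem is scale invariant. For
this reason Leray's form has long been proposed for inviscid singularities; see
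Pomeau \cite{Pomeau} and Pomeau--Le Berre--Lehner \cite{PLL}. Rates close to it have
been reported in the axisymmetric computations of Hou \cite{Hou}.

On the rigorous side, Chae \cite{Chae} excluded profiles $\U$ whose vorticity decays
rapidly, and Chae--Shvydkoy \cite{CS} excluded profiles in $L^p$ for a range of $p$
depending on $\gamma$. At $\gamma=\frac12$, the latter result requires
$\U\in L^3(\R^3)$, which the natural decay rate $|\y|^{-1}$ just misses. In the
opposite direction, self-similar singularities with H\"older continuous vorticity
have been constructed, for other exponents, in \cite{Elgindi,JChen,SWZZ}.

The closest earlier work is that of Constantin--Ignatova--Vicol \cite{CIV}. They prove
that $\gamma\ge\frac12$ for smooth profiles with an outgoing property, and for all
axisymmetric $C^2$ profiles in their class. They also show that nonzero swirl at a
stagnation point of the self-similar meridional flow forces $\gamma=\frac12$. Thus
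their theorems single out the Leray exponent and leave it open. The difficulty is that,
for $\gamma<\frac12$, the circulation $\Gamma=rU_\vartheta$ is damped along the
self-similar streamlines and must vanish, while at $\gamma=\frac12$ it is merely
constant along them.

This endpoint has a parallel in gas dynamics. Serre \cite{Serre} found
formally, and Chen--Feldman--Xiang \cite{CFX} proved, that self-similar flows behind
curved shocks cannot have velocity in $H^1$. In similarity variables, the mass flux of
the pseudo-velocity has a divergence of fixed sign, so the streamlines accumulate on a
null set. The authors of \cite{CFX} renormalize the transport equation for the
vorticity, choose the power for which the bulk term cancels, and read a contradiction
with regularity from the boundary flux. The same structure is present in
\eqref{ansatz} with time reversed, and the Leray exponent is the one for which the
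bulk term in the equation for $\Gamma$ cancels.

In this paper, we prove that \emph{every axisymmetric Leray profile that grows
sublinearly and is $C^\infty$ off the axis is constant} (Theorem \ref{thm:axi}).
Consequently, smooth axisymmetric self-similar singularities can occur only for
$\gamma>\frac12$ (Corollary \ref{cor:axi}). The same argument excludes smooth
self-similar singularities of the two-dimensional density-dependent Euler system
without vacuum, for every $\gamma>0$ and with no symmetry (Theorem \ref{thm:density}).

Unlike in \cite{CFX}, the flux identity does not give the contradiction by itself. It
shows that the level curves of $\Gamma$ in a meridional half-plane issue from a
continuum of stagnation points, and that they are nested. Such a configuration is
locally possible (Remark \ref{rem:column}), but it must have an edge, beyond which the
flow is irrotational. We show that the streamline through the edge is real analytic.
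The irrotational flow is then analytic up to this streamline, so the curve of
stagnation points continues past the edge, which is absurd. Analyticity of streamlines
is known for steady planar Euler flows away from stagnation points
\cite{Nadirashvili}. Here it is needed \emph{at} a degenerate stagnation point, and it
comes from the self-similar expansion. For this step we borrow the parameterization of
unstable manifolds \cite{CFL}, the principle of striated regularity \cite{Chemin}, and
Kato's use of powers of a cutoff function \cite{Kato}.

Two questions remain open. We do not exclude axisymmetric Leray profiles of finite
smoothness; we only locate their singularity. For Leray profiles without symmetry, we
prove only that they must have uncountably many closed streamlines
(Proposition \ref{prop:general}).

The rest of the paper has three sections and an appendix.
In \S 2, we write the Euler system in similarity variables and reduce axisymmetric
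profiles to a planar system.
In \S 3, we introduce the general framework (Definition \ref{def:frame}) and prove the
main theorem (Theorem \ref{thm:main}).
In \S 4, we apply it to axisymmetric, density-dependent, and Boussinesq flows, and we
discuss the case without symmetry.
Appendix A contains the analytic estimates.

\section{The Euler System in Self-Similar Coordinates and Leray Profiles}

This section fixes the notion of a profile and records the equations used later.

\subsection{The Profile Equations}
Substitute \eqref{ansatz} into
\[
\partial_t\uu+\uu\cdot\nabla\uu+\nabla p=0,\qquad \divg\uu=0 .
\]
With $\y=\x/(T-t)^\gamma$ and the pseudo-velocity $\V=\gamma\y+\U$, we obtain
\begin{equation}\label{profile}
(1-\gamma)\U+\V\cdot\nabla\U+\nabla P=0,\qquad \divg\U=0 .
\end{equation}

\begin{definition}\label{def:profile}
A profile with exponent $\gamma>0$ is a field $\U\in C^1(\R^3;\R^3)$ that solves
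\eqref{profile} for some $P\in C^1(\R^3)$ and satisfies $|\U(\y)|=o(|\y|)$ as
$|\y|\to\infty$. It is called a Leray profile if $\gamma=\frac12$.
\end{definition}

Constant fields are profiles. A curl-free profile is harmonic and sublinear, hence
constant. With $\Pi=P-\frac12\gamma(1-\gamma)|\y|^2$, system \eqref{profile} becomes
\begin{equation}\label{Veq}
\V\cdot\nabla\V+(1-2\gamma)\V+\nabla\Pi=0,\qquad \divg\V=3\gamma .
\end{equation}

\subsection{Axisymmetric Profiles}
Let $(r,\vartheta,z)$ be cylindrical coordinates, and let $\U$ be axisymmetric and
$C^2$ for $r>0$. Then $\partial_\vartheta P$ does not depend on $\vartheta$ and has
zero mean, so $P$ is axisymmetric. On the half-plane $\{(r,z):r>0\}$, set
\[
\W=(V_r,V_z),\qquad \Gamma=rU_\vartheta,\qquad
\omega=\partial_rV_z-\partial_zV_r,\qquad X=\frac{\omega}{r}.
\]
With planar differential operators, \eqref{Veq} reads
\begin{gather}
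\divg(r\W)=3\gamma r,\qquad \W\cdot\nabla\Gamma+(1-2\gamma)\Gamma=0,\label{axi1}\\
\W\cdot\nabla\W+(1-2\gamma)\W+\nabla\Pi=(r^{-3}\Gamma^2,\,0).\label{axi2}
\end{gather}
Since $\curl(\W\cdot\nabla\W)=\divg(\omega\W)$, the curl of \eqref{axi2} gives
\begin{equation}\label{axi3}
\W\cdot\nabla X+(1+\gamma)X=-r^{-4}\partial_z(\Gamma^2).
\end{equation}

\begin{remark}\label{rem:column}
The growth condition in {\rm Definition \ref{def:profile}} cannot be dropped. For any
$\Gamma\in C_c^\infty(0,\infty)$, the stretched columnar vortex
$\U=-\frac r2\ee_r+\frac{\Gamma(r)}{r}\ee_\vartheta+z\ee_z$ is a smooth solution of
\eqref{profile} with $\gamma=\frac12$. Here $\W=(0,\frac32z)$ has a whole line of
zeros.
\end{remark}

\section{Low Regularity of Self-Similar Profiles with a Transported Scalar}

We now isolate the features of \eqref{axi1} and \eqref{axi3} at $\gamma=\frac12$ that
the proof uses. Throughout this section $\x=(x_1,x_2)$, and
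\[
\text{either}\quad \Lambda=\R^2,\ \ \varrho\equiv1,
\qquad\text{or}\quad \Lambda=\{x_1>0\},\ \ \varrho=x_1 .
\]

\begin{definition}\label{def:frame}
A pair $(\W,\Theta)$ is a transport profile on $\Lambda$ if the following hold for
some positive constants $\gamma$, $\kappa$, and $\beta${\rm :}
\begin{enumerate}[\rm (i)]
\item $\W\in C^1(\overline\Lambda;\R^2)\cap C^2(\Lambda;\R^2)$, $W_1=0$ on
$\partial\Lambda$, and $\W(\x)=\gamma\x+o(|\x|)$ as $|\x|\to\infty$.
\item $\divg(\varrho\W)=\kappa\varrho$ in $\Lambda$.
\item $\Theta\in C(\overline\Lambda)\cap C^2(\Lambda)$ is constant on
$\partial\Lambda$, and $\W\cdot\nabla\Theta=0$ in $\Lambda$.
\item With $\omega=\partial_1W_2-\partial_2W_1$ and $X=\omega/\varrho$,
\begin{equation}\label{vort}
\W\cdot\nabla X+\beta X=\mathbf B(\x,\W,D\W)\cdot\nabla\Theta\qquad\text{in }\Lambda,
\end{equation}
where $\mathbf B:\Lambda\times\R^2\times\R^{2\times2}\to\R^2$ is real analytic.
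\end{enumerate}
\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $(\W,\Theta)$ be a transport profile, and suppose that $\Theta$ is not constant.
Then $\W$ has a non-isolated zero $\z_0\in\Lambda$ such that $(\W,\Theta)$ is not
$C^\infty$ in any neighborhood of $\z_0$.
\end{theorem}

\begin{proof}
The proof has seven steps. Steps 1--2 select $\z_0$. In Steps 3--7, we assume that
$(\W,\Theta)$ is $C^\infty$ near $\z_0$ and reach a contradiction.

\medskip
{\bf 1.} \emph{The flux identity and the level curves.}
By (i), the flow $\phi_t$ of $\W$ exists for all $t\in\R$ and preserves $\Lambda$. Fix
$R_0$ with $\W\cdot\x\ge\frac\gamma2|\x|^2$ for $|\x|\ge R_0$. Then all zeros of $\W$
lie in $B_{R_0}$, all backward orbits are bounded, and each forward orbit either stays
in $B_{R_0}$ or tends to infinity.

By (ii)--(iii), $\divg(\varrho f(\Theta)\W)=\kappa\varrho f(\Theta)$ for every
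$f\in C^1(\R)$. Thus, for a Jordan domain $D\Subset\Lambda$ with piecewise $C^1$
boundary,
\begin{equation}\label{flux}
\kappa\int_D\varrho f(\Theta)\dd\x
=\int_{\partial D}\varrho f(\Theta)\,\W\cdot\boldsymbol\nu\dd l .
\end{equation}
We shall take $f\equiv1$ and build $\partial D$ from level curves and orbits. In
Lagrangian terms, $\phi_t$ multiplies the measure $\varrho\dd\x$ by $e^{\kappa t}$.
The set $\mathcal T$ of points of $\Lambda$ with bounded forward orbit is invariant and
bounded. Hence
\begin{equation}\label{null}
|\mathcal T|=0 .
\end{equation}

At a zero $\z\in\Lambda$ of $\W$, (ii) gives $\tr D\W(\z)=\kappa$. We call $\z$
\emph{degenerate} if $\det D\W(\z)=0$, so that the eigenvalues are $0$ and $\kappa$.
Every non-isolated zero is degenerate. For a degenerate zero, the strong unstable
manifold theorem \cite{HPS} says that exactly two nonconstant orbits satisfy
$|\x(t)-\z|=O(e^{\kappa t/2})$ as $t\to-\infty$, and that together with $\z$ they form
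a $C^1$ curve $\Sigma_\z$. We call $\Sigma_\z$ a \emph{chord} if both orbits are
unbounded.

Distinct chords are disjoint, since their backward limits differ. A chord is a
properly embedded line in $\R^2$. Its complement therefore has two components, its
\emph{sides}, and the chord is the boundary of each. The part of each side that lies in
$\Lambda$ is invariant under $\phi_t$.

\begin{lemma}\label{lem:level}
Let $\Phi$ have the properties of $\Theta$ in {\rm (iii)}, and let $c$ be a regular
value of $\Phi|_\Lambda$ that is not taken on $\partial\Lambda$. Then each component of
$\{\Phi=c\}$ is a chord. In particular, if $\Phi$ is not constant on a connected open
set $O\subset\Lambda$, then uncountably many chords meet $O$.
\end{lemma}

Indeed, such a component $\Sigma$ is a $C^2$ curve, closed as a subset of $\R^2$, and
$\W$ is tangent to it. By \eqref{flux}, it is not a Jordan curve. So it is a properly
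embedded line, and $\W=w(s)\mathbf t$ on $\Sigma$, where $s$ is the arclength and
$\mathbf t$ is the unit tangent. A backward orbit in $\Sigma$ is bounded and monotone
in $s$, so $w$ has a zero. At any zero $\z$, differentiating $\W\cdot\nabla\Phi=0$
shows that the range of $D\W(\z)$ is tangent to $\Sigma$. Hence $\z$ is degenerate and
$w'=\tr D\W(\z)=\kappa>0$ there. It follows that $w$ has exactly one zero $\z$, and
that $\Sigma=\Sigma_\z$ is a chord. The last assertion follows from Sard's theorem,
which applies to $C^2$ functions in the plane.

\begin{lemma}\label{lem:irrot}
Let $O\subset\Lambda$ be open. Suppose that each backward orbit starting in $O$ stays
in $O$ and has compact closure in $\Lambda$. If only countably many chords meet $O$,
then $\nabla\Theta=0$ and $\omega=0$ in $O$.
\end{lemma}

To see this, apply Lemma \ref{lem:level} on each component of $O$ to get
$\nabla\Theta=0$. Then \eqref{vort} gives
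\begin{equation}\label{damp}
X(\x)=e^{-\beta t}X(\phi_{-t}(\x))\to0\qquad\text{as }t\to\infty .
\end{equation}

\medskip
{\bf 2.} \emph{The innermost chords.}
Since $\Theta$ is not constant, Lemma \ref{lem:level} provides a chord $\Sigma_*$ on
which $\nabla\Theta\ne0$. The set $\R^2\setminus\Lambda$ is connected or empty, so
$\Sigma_*$ has a side $D_*$ with $\overline{D_*}\subset\Lambda$. The function $\Theta$
is not constant on $D_*$, so $D_*$ contains uncountably many chords.

For a chord $\Sigma\subset D_*$, let $D(\Sigma)\subset D_*$ be the side of $\Sigma$
that does not contain $\Sigma_*$. Let $\mu$ be the measure $e^{-|\x|^2}\dd\x$, and put
$m(\Sigma)=\mu(D(\Sigma))$. Then
\begin{equation}\label{nest}
\text{if a chord $\Sigma'$ meets $D(\Sigma)$, then }\
\Sigma'\cup D(\Sigma')\subset D(\Sigma)\ \text{ and }\ m(\Sigma')<m(\Sigma).
\end{equation}
The inclusion holds because $\R^2\setminus D(\Sigma)$ is connected, contains
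$\Sigma_*$, and misses $\Sigma'$. The inequality is strict because $D(\Sigma)$ contains
points on both sides of $\Sigma'$. Define
\[
m_*=\inf\{s:\ m(\Sigma)\le s\ \text{for uncountably many chords }\Sigma\subset D_*\}.
\]
Then
\begin{equation}\label{countable}
\text{only countably many chords $\Sigma\subset D_*$ satisfy $m(\Sigma)<m_*$,}
\end{equation}
and there are distinct chords $\Sigma_j=\Sigma_{\z_j}\subset D_*$, $j\ge1$, with
\begin{equation}\label{minseq}
m_*\le m(\Sigma_j)\to m_* .
\end{equation}
The points $\z_j$ lie in the compact set
$\overline{D_*}\cap\overline{B_{R_0}}\subset\Lambda$. Along a subsequence,
$\z_j\to\z_0\in\Lambda$, and $\z_0$ is a non-isolated zero of $\W$. From now on, we
suppose that $(\W,\Theta)$ is $C^\infty$ near $\z_0$.

\medskip
{\bf 3.} \emph{Coordinates near $\z_0$.}
Let $\pp$ and $\qq$ be eigenvectors of $D\W(\z_0)$ for the eigenvalues $0$ and
$\kappa$. By the implicit function theorem, the set near $\z_0$ on which the
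$\qq$-component of $\W$ vanishes is a smooth curve
\begin{equation}\label{curve}
\cc(\sigma)=\z_0+\sigma\pp+h(\sigma)\qq,\qquad h(0)=h'(0)=0 .
\end{equation}
Write $\W(\cc(\sigma))=g(\sigma)\pp$. The zeros of $\W$ near $\z_0$ are the points
$\cc(\sigma)$ with $g(\sigma)=0$. After passing to a subsequence, and replacing $\pp$
by $-\pp$ if necessary, we have $\z_j=\cc(\sigma_j)$ with $\sigma_j$ strictly
increasing to $0$. Since $g(\sigma_j)=0$, Rolle's theorem shows that
\begin{equation}\label{flat}
g^{(k)}(0)=0\qquad\text{for all }k\ge0 .
\end{equation}

For small $\sigma$, the matrix $A(\sigma)=D\W(\cc(\sigma))$ has a simple eigenvalue
$\lambda(\sigma)$ near $\kappa$, with a smooth eigenvector $\qq(\sigma)$ such that
$\qq(0)=\qq$. We use as coordinate lines the strong unstable curves of the shifted
fields $\W-\W(\cc(\sigma))$.

\begin{lemma}\label{lem:coord}
There are $a,\delta>0$ and a $C^\infty$ diffeomorphism $\Y(\sigma,n)$, from a
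neighborhood of $[-a,a]\times[-\delta,\delta]$ into $\Lambda$, such that
$\Y(\sigma,0)=\cc(\sigma)$ and
\begin{equation}\label{Yeq}
\lambda(\sigma)\,n\,\partial_n\Y=\W(\Y)-\W(\cc(\sigma)).
\end{equation}
Moreover, $\W$ crosses the arcs $T_\pm=\Y([-a,a]\times\{\pm\delta\})$ transversally, in
the direction of increasing $|n|$.
\end{lemma}

For the proof, set $\Y=\cc+n\qq(\sigma)+n^2\mathbf R$. By Taylor's formula,
\eqref{Yeq} is equivalent to
$\lambda n\partial_n\mathbf R=(A-2\lambda)\mathbf R+\mathbf Q(\sigma,n,\mathbf R)$,
where
\[
\mathbf Q=\int_0^1(1-t)\,D^2\W(\cc+tn\mathbf w)[\mathbf w,\mathbf w]\dd t,
\qquad \mathbf w=\qq(\sigma)+n\mathbf R .
\]
Consider the following system with parameter $\sigma$:
\[
\dot n=\lambda n,\qquad
\dot{\mathbf R}=(A-2\lambda)\mathbf R+\mathbf Q(\sigma,n,\mathbf R).
\]
At $n=0$, the term $\mathbf Q$ does not depend on $\mathbf R$, so there is an
equilibrium at $n=0$, $\mathbf R=(2\lambda-A)^{-1}\mathbf Q(\sigma,0,\mathbf 0)$. Its
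eigenvalues are $\lambda>0$ and the two negative eigenvalues of $A-2\lambda$. The
unstable manifold of a hyperbolic equilibrium of a $C^\infty$ family is $C^\infty$
jointly in the point and the parameter \cite{Irwin}. Here it is a graph
$\mathbf R=\mathbf R(\sigma,n)$, which solves the equation. Since $D\Y(0,0)$ has
columns $\pp$ and $\qq$, the map $\Y$ is a local diffeomorphism. In the coordinates
$(\sigma,n)$, the flow of $\W$ satisfies $\dot n=\lambda n+O(|g(\sigma)|)$ by
\eqref{Yeq}. We obtain the transversality by choosing first $\delta$ and then $a$
small. This proves the lemma.

We take the rectangle so small that its image lies where $(\W,\Theta)$ is $C^\infty$
and contains no zeros of $\W$ other than those on $\cc$. If $g(\sigma)=0$, then by
\eqref{Yeq} the curves $t\mapsto\Y(\sigma,ne^{\lambda t})$ are orbits of $\W$. If
$\cc(\sigma)$ is also degenerate, then $\lambda(\sigma)=\kappa$, and $\Y(\sigma,\cdot)$
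parameterizes a piece of $\Sigma_{\cc(\sigma)}$. This applies to $\sigma=\sigma_j$.

\medskip
{\bf 4.} \emph{The chords do not return to $\z_0$.}
Write $K_\eps=\Y([-\eps,\eps]^2)$.

\begin{lemma}\label{lem:return}
There is $\eps\in(0,\frac12\min\{a,\delta\})$ such that
$\Sigma_j\cap K_\eps=\Y(\{\sigma_j\}\times[-\eps,\eps])$ whenever $|\sigma_j|<\eps$.
\end{lemma}

To prove this, fix $t_0>0$ so small that
$F_\pm=\{\phi_t(\x):\x\in T_\pm,\ |t|\le t_0\}$ are flow boxes. They are disjoint from
$K_\eps$ for small $\eps$. Suppose that the conclusion fails for such an $\eps$ and
some $j$. Then one of the two orbits in $\Sigma_j$, say the upper one, leaves $K_\eps$
at $\Y(\sigma_j,\eps)$, crosses $T_+$ at $\Y(\sigma_j,\delta)$, and later meets
$K_\eps$ again. Follow it from $\Y(\sigma_j,\eps)$ to its first return. Close this arc
by the image under $\Y$ of a straight segment in $[-\eps,\eps]^2$. The result is a
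piecewise $C^1$ Jordan curve $J\subset\Lambda$. Its interior $D$ satisfies
$D\Subset\Lambda$, since $\Lambda$ is convex. Only the closing segment carries flux, so
\eqref{flux} gives
\begin{equation}\label{small}
\int_D\varrho\dd\x\le C\eps .
\end{equation}

Consecutive transversal crossings of an arc by a Jordan curve have opposite
orientations, whereas $\W$ crosses $T_+$ in one direction only. Hence $J$ meets $T_+$
only at $\Y(\sigma_j,\delta)$, and $J\cap F_+$ is the single flow line through this
point. This line splits $F_+$ into two parts, one of which lies in $D$. Since
$|\sigma_j|<a/2$, the $\varrho\dd\x$-measure of each part is bounded below
independently of $j$ and $\eps$. This contradicts \eqref{small} for small $\eps$.

\medskip
{\bf 5.} \emph{The flow beyond $\z_0$ is irrotational.}
Fix $\eps$ as in Lemma \ref{lem:return}. Discarding finitely many terms, we assume
that $|\sigma_j|<\eps$ for all $j$. By that lemma, the sets
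\[
P_j^-=\Y\big((-\eps,\sigma_j)\times(-\eps,\eps)\big),\qquad
P_j^+=\Y\big((\sigma_j,\eps)\times(-\eps,\eps)\big)
\]
lie on opposite sides of $\Sigma_j$. If $P_j^-\subset D(\Sigma_j)$, then
$\z_i\in D(\Sigma_j)$ for $i<j$, so $m(\Sigma_i)<m(\Sigma_j)$ by \eqref{nest}. In view
of \eqref{minseq}, this can happen only for finitely many $j$. Therefore
\[
P:=\Y\big((0,\eps)\times(-\eps,\eps)\big)\subset D(\Sigma_j)
\qquad\text{for all large }j .
\]
Let $G=\bigcup_{t\in\R}\phi_t(P)$. This open invariant set is also contained in
$D(\Sigma_j)$ for all large $j$.

Let $\Sigma$ be a chord that meets $G$. By \eqref{nest}, $D(\Sigma)\subset D(\Sigma_j)$
for large $j$. Hence
\[
m(\Sigma)+\mu\big(G\setminus\overline{D(\Sigma)}\big)\le m(\Sigma_j)\to m_* .
\]
The open set $G\setminus\overline{D(\Sigma)}$ is not empty, so $m(\Sigma)<m_*$. By
\eqref{countable},
\begin{equation}\label{few}
\text{only countably many chords meet }G .
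\end{equation}
Since $G\subset D_*$ and $\overline{D_*}\subset\Lambda$, Lemma \ref{lem:irrot} applies
to $G$. In particular,
\begin{equation}\label{right}
\nabla\Theta=0,\quad \omega=0\qquad\text{in }P .
\end{equation}

The same holds between consecutive zeros on the other side of $\z_0$. Let
$(\sigma',\sigma'')$ be a component of $\{\sigma\in[\sigma_1,0]:g(\sigma)\ne0\}$, and
let $S=\Y((\sigma',\sigma'')\times(-\delta,\delta))$. The two lateral sides of $S$
consist of orbits, and $\W$ points outward on the other two sides. So backward orbits
starting in $S$ stay in $S$. A chord that meets $S$ therefore has its zero in
$\overline S$, and this zero must be $\cc(\sigma')$ or $\cc(\sigma'')$. By
Lemma \ref{lem:irrot},
\begin{equation}\label{gap}
\nabla\Theta=0,\quad \omega=0\qquad\text{in }S .
\end{equation}

\medskip
{\bf 6.} \emph{The streamline through $\z_0$ is analytic.}
Let $b=\eps/2$ and $Q=[\sigma_1,b]\times[-b,b]$. On $Q$, set $\Z=\W\circ\Y$ and
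$\widetilde X=X\circ\Y$. We claim that
\begin{equation}\label{leaf}
\partial_n(\Theta\circ\Y)=0,\qquad
\lambda n\partial_n\widetilde X+\beta\widetilde X=(\mathbf B\cdot\nabla\Theta)\circ\Y
\qquad\text{in }Q .
\end{equation}
If $g(\sigma)=0$, then $\W(\Y)=\lambda n\partial_n\Y$, and \eqref{leaf} follows from
(iii) and \eqref{vort}. If $g(\sigma)\ne0$, then all terms in \eqref{leaf} vanish, by
\eqref{right} or \eqref{gap}.

Thus $\Theta\circ\Y=\theta(\sigma)$ for a smooth function $\theta$. With
$D=D_{(\sigma,n)}$ acting on $\Y$ and $\Z$, we have
$(\nabla\Theta)\circ\Y=\theta'(\sigma)(D\Y)^{-\top}\ee_1$ and
$(D\W)\circ\Y=D\Z\,(D\Y)^{-1}$. By \eqref{Yeq}, \eqref{leaf}, and (ii), the functions
$(\Y,\Z,\widetilde X)$ solve system \eqref{A1}--\eqref{A3} of Appendix A, with
\[
G_1=\mathbf B\big(\Y,\Z,D\Z\,(D\Y)^{-1}\big)\cdot(D\Y)^{-\top}\ee_1,\qquad
G_2=\big(\kappa-\Z\cdot(\nabla\log\varrho)(\Y),\ \varrho(\Y)\widetilde X\big).
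\]
By Lemma \ref{lem:analytic}, $\Y(0,\cdot)$ and $\Z(0,\cdot)$ are real analytic. In
other words, $\Sigma_0=\Y(\{0\}\times(-b,b))$ is a regular analytic arc, and the
restriction of $\W$ to it is analytic.

\medskip
{\bf 7.} \emph{The contradiction.}
By \eqref{right}, the field $\W$ solves in $P$ the linear elliptic system
\begin{equation}\label{potential}
\divg(\varrho\W)=\kappa\varrho,\qquad \curl\W=0,
\end{equation}
whose coefficients are analytic. The Cauchy--Kovalevskaya theorem gives an analytic
solution $\W^*$ of \eqref{potential} near $\z_0$ with $\W^*=\W$ on $\Sigma_0$. By
Holmgren's uniqueness theorem, $\W=\W^*$ in $\overline P$ near $\z_0$. In particular,
$D\W^*(\z_0)=D\W(\z_0)$.

Define $h^*$ and $g^*$ from $\W^*$ as $h$ and $g$ were defined from $\W$ in Step 3.
They are analytic near $0$. For small $\sigma\ge0$, we have
$\cc(\sigma)\in\overline P$, so $h=h^*$ and $g=g^*$ there. By \eqref{flat},
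$g^*\equiv0$. Hence $g=0$ on some interval $[0,\eps')$.

For $\sigma\in(0,\eps')$, the point $\cc(\sigma)\in P$ is a non-isolated zero, and
$\Y(\sigma,\cdot)$ parameterizes a piece of $\Sigma_{\cc(\sigma)}$. By \eqref{null} and
Fubini's theorem, for almost every such $\sigma$ we have $\Y(\sigma,n)\notin\mathcal T$
for almost every $n$. For these $\sigma$, both orbits in $\Sigma_{\cc(\sigma)}$ are
unbounded, so $\Sigma_{\cc(\sigma)}$ is a chord that meets $G$. This contradicts
\eqref{few}.
\end{proof}

\section{Applications to Self-Similar Singularities of Incompressible Flows}

In \S 4.1--\S 4.3, we verify Definition \ref{def:frame} for three systems and apply
Theorem \ref{thm:main}. In \S 4.4, we record what the flux identity gives in three
dimensions without symmetry.

\subsection{Axisymmetric Leray Profiles for the Euler System}

\begin{theorem}\label{thm:axi}
Let $\U$ be an axisymmetric Leray profile that is $C^2$ for $r>0$. If $\U$ is not
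constant, then there is a circle $\{r=r_0,\ z=z_0\}$, with $r_0>0$, on which
$V_r=V_z=0$ and in no neighborhood of which $\U$ is $C^\infty$. In particular, every
axisymmetric Leray profile that is $C^\infty$ off the axis is constant.
\end{theorem}

\begin{proof}
Take $\x=(r,z)$, $\varrho=r$, and $\Theta=\Gamma^2$. Since $\U\in C^1(\R^3)$ is
axisymmetric, $\W$ is $C^1$ up to the axis, and $V_r$ and $\Theta$ vanish there. By
\eqref{axi1} and \eqref{axi3}, $(\W,\Theta)$ is a transport profile with
$\kappa=\beta=\frac32$ and $\mathbf B=(0,-r^{-4})$. If $\Gamma\not\equiv0$, then
$\Theta$ is not constant, and Theorem \ref{thm:main} provides the circle.

It remains to show that $\U$ is constant if $\Gamma\equiv0$. Let
$H=\Pi+\frac12|\W|^2$. Equation \eqref{axi2} becomes
\[
\nabla H=\omega\,(V_z,\,-V_r).
\]
Thus $H\in C^1(\overline\Lambda)\cap C^2(\Lambda)$, $\W\cdot\nabla H=0$, and $H$ is
constant on the axis. If $H$ were not constant, then by Lemma \ref{lem:level} some
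regular level set of $H$ would contain a zero of $\W$. But $\nabla H=0$ at every zero
of $\W$. So $H$ is constant and $\omega\W=0$. By \eqref{axi1}, $\W$ does not vanish on
any open set. Hence $\omega=0$, so $\U$ is curl-free and therefore constant.
\end{proof}

\begin{corollary}\label{cor:axi}
If $\U\in C^\infty(\R^3)$ is a nonconstant axisymmetric profile with exponent $\gamma$,
then $\gamma>\frac12$.
\end{corollary}

\begin{proof}
The case $\gamma=\frac12$ is Theorem \ref{thm:axi}. The case $\gamma<\frac12$ is due to
\cite{CIV}; we include an argument to cover Definition \ref{def:profile}. Backward
orbits of $\W$ are bounded, and $\Gamma$ and $X$ are bounded on bounded sets. By
\eqref{axi1}, $\Gamma(\x)=e^{-(1-2\gamma)t}\Gamma(\phi_{-t}(\x))\to0$. Then
\eqref{axi3} gives $X=0$ in the same way, so $\U$ is constant.
\end{proof}

\subsection{Self-Similar Profiles for the Density-Dependent Euler System}
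Consider, in $\R^2$, the system
\[
\partial_t\rho+\uu\cdot\nabla\rho=0,\qquad
\rho(\partial_t\uu+\uu\cdot\nabla\uu)+\nabla p=0,\qquad \divg\uu=0 .
\]
Take $\uu$ as in \eqref{ansatz} and $\rho=(T-t)^\alpha R(\y)$ with $\alpha\in\R$.
With $\W=\gamma\y+\U$, the profile equations are
\begin{equation}\label{density}
\W\cdot\nabla R=\alpha R,\qquad
R\big((1-\gamma)\U+\W\cdot\nabla\U\big)+\nabla P=0,\qquad \divg\U=0 .
\end{equation}
Profiles for this system and for the Boussinesq system were excluded in \cite{Chae}
under integrability conditions on the transported scalar. No such condition is needed
below.

\begin{theorem}\label{thm:density}
Let $\gamma>0$ and $\alpha\in\R$. If $(R,\U,P)$ is a $C^\infty$ solution of
\eqref{density} in $\R^2$ with $R>0$ and $|\U(\y)|=o(|\y|)$, then $R$ and $\U$ are
constant.
\end{theorem}

\begin{proof}
The field $\W$ points outward on large circles, so it has a zero. Evaluating the first
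equation there gives $\alpha=0$. Let $\Theta=\log R$ and
$\mathbf a=(1-\gamma)\U+\W\cdot\nabla\U$, and note that $\mathbf a$ is a polynomial in
$(\y,\W,D\W)$. Since $\curl(R\mathbf a)=0$ and
$\curl\mathbf a=\W\cdot\nabla\omega+\omega$, we have
\[
\W\cdot\nabla\omega+\omega=(-a_2,\,a_1)\cdot\nabla\Theta .
\]
So $(\W,\Theta)$ is a transport profile on $\R^2$ with $\kappa=2\gamma$ and $\beta=1$.
By Theorem \ref{thm:main}, $\Theta$ is constant. Then \eqref{damp} gives $\omega=0$, so
$\U$ is harmonic and sublinear, hence constant.
\end{proof}

\subsection{Self-Similar Profiles for the Boussinesq System}
For the inviscid Boussinesq system in $\R^2$, take $\uu$ as in \eqref{ansatz} and the
temperature in the form $(T-t)^{\gamma-2}\Theta(\y)$. With $\W=\gamma\y+\U$ and
$\omega=\curl\U$, we obtain
\begin{equation}\label{bous}
\W\cdot\nabla\Theta+(2-\gamma)\Theta=0,\qquad
\W\cdot\nabla\omega+\omega=\partial_1\Theta,\qquad \divg\U=0 .
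\end{equation}

\begin{theorem}
If $0<\gamma\le2$ and $(\U,\Theta)$ is a $C^\infty$ solution of \eqref{bous} in $\R^2$
with $|\U(\y)|=o(|\y|)$, then $\U$ and $\Theta$ are constant.
\end{theorem}

\begin{proof}
If $\gamma=2$, then $(\W,\Theta)$ is a transport profile with $\kappa=4$, $\beta=1$,
and $\mathbf B=(1,0)$, so $\Theta$ is constant by Theorem \ref{thm:main}. If
$\gamma<2$, then $\Theta(\y)=e^{-(2-\gamma)t}\Theta(\phi_{-t}(\y))\to0$. In both cases,
\eqref{damp} gives $\omega=0$, and $\U$ is constant.
\end{proof}

\subsection{Leray Profiles without Symmetry}
For $\gamma=\frac12$, system \eqref{Veq} can be written as
\begin{equation}\label{bern}
\nabla H=\V\times\Om,\qquad \divg\V=\tfrac32,
\end{equation}
where $H=\Pi+\frac12|\V|^2$ and $\Om=\curl\U=\curl\V$. As in Arnold's analysis of
steady flows \cite{Arnold}, we study the level surfaces of $H$.

\begin{proposition}\label{prop:general}
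If $\U\in C^3(\R^3)$ is a nonconstant Leray profile, then $\V$ has uncountably many
closed streamlines. In particular, no such profile satisfies $\V(\y)\cdot\y>0$ for all
$\y\neq\mathbf 0$.
\end{proposition}

\begin{proof}
Backward orbits of $\V$ are bounded, as in \S 3. Suppose first that $H$ is not
constant. By Sard's theorem, the $C^3$ function $H$ takes uncountably many regular
values. Let $\Sigma$ be a component of a regular level set. By \eqref{bern}, $\Sigma$
is invariant and $\V\ne0$ on it. The limit set of a backward orbit in $\Sigma$ contains
a compact minimal set. By Schwartz's theorem \cite[Ch.~VII, \S 12]{Hartman}, a compact
minimal set of a $C^2$ flow on a connected surface is a point, a periodic orbit, or the
whole surface. The first case is excluded since $\V\neq0$. In the last case, $\Sigma$
would bound a domain with zero flux, contrary to $\divg\V=\frac32$. So $\Sigma$
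contains a closed streamline.

Suppose now that $H$ is constant. On the nonempty open set $\{\Om\ne0\}$, we have
$\V=\psi\Om$ with $\psi\in C^2$, and $\Om\cdot\nabla\psi=\divg\V=\frac32$. Follow a
vortex line in the direction in which $|\psi|$ decreases. This is the direction of
$-\V$, so the line stays bounded. After a finite parameter interval, it reaches a point
where $\psi=0$ and $\Om\ne0$. Near that point, $\{\psi=0\}$ is a surface on which
$\V=0$. Stokes' theorem gives $\Om\cdot\nabla\psi=0$ there, which is a contradiction.
\end{proof}

\appendix
\section{Commutator Estimates and Analyticity along a Family of Curves}

Here we prove the result used in Step 6 of the proof of Theorem \ref{thm:main}. No
analyticity in the transversal variable $\sigma$ is assumed or obtained. For a
diffeomorphism $\Y(\sigma,n)$ and a vector field $\mathbf h(\sigma,n)$, write
\[
\mathcal A[D\mathbf h]
=\big(\divg(\mathbf h\circ\Y^{-1}),\ \curl(\mathbf h\circ\Y^{-1})\big)\circ\Y .
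\]
This is linear in $D\mathbf h$, and the coefficients $\mathcal A$ are entries of
$\pm(D\Y)^{-1}$.

\begin{lemma}\label{lem:analytic}
Let $Q=[a_1,a_2]\times[-b,b]$, and let $\Y$ be a $C^\infty$ diffeomorphism from a
neighborhood of $Q$ onto an open subset of $\R^2$. Let $\Z\in C^\infty(Q;\R^2)$ and
$\widetilde X\in C^\infty(Q)$. Let $\lambda>0$ and $\theta$ be smooth functions of
$\sigma$, and let $\beta>0$ be a constant. Suppose that, in $Q$,
\begin{align}
\lambda n\partial_n\Y&=\Z-\Z(\sigma,0),\label{A1}\\
\lambda n\partial_n\widetilde X+\beta\widetilde X
&=\theta'(\sigma)\,G_1(\Y,\Z,D\Y,D\Z),\label{A2}\\
\mathcal A[D\Z]&=G_2(\Y,\Z,\widetilde X),\label{A3}
\end{align}
where $G_1$ and $G_2$ are real analytic near the ranges of their arguments. Then
$\Y(\sigma,\cdot)$ and $\Z(\sigma,\cdot)$ are real analytic on $(-b,b)$ for each
$\sigma\in(a_1,a_2)$.
\end{lemma}

\begin{proof}
The proof has five steps. Let $\|\cdot\|$ be the sum of the supremum norm and the
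$C^{1/4}$ seminorm on $Q$, summed over components. For scalar functions,
$\|f_1f_2\|\le\|f_1\|\|f_2\|$. Put $\chi=(\sigma-a_1)(a_2-\sigma)(b^2-n^2)$. For
$K\ge2$ and $\tau\in(0,1]$, define
\[
|f|_k=\frac1{k!}\big\|\chi^k\partial_n^kf\big\|,\qquad
N(f)=\sum_{k=1}^K\tau^k|f|_k .
\]
The constants below may depend on the given functions, but not on $k$, $K$, or $\tau$.

\smallskip
1. \emph{Calculus of the norms.} Since $|f|_k\le\|\chi\|\,|Df|_{k-1}$, we have
\begin{equation}\label{lower}
N(f)\le C\tau\big(\|Df\|+N(Df)\big).
\end{equation}
Next, let $\ff$ be smooth on $Q$, and let $G$ be real analytic near $\ff(Q)$. We claim
that there are $\eps_0>0$ and $C$ such that
\begin{equation}\label{compose}
N(G(\ff))\le CN(\ff)\qquad\text{whenever }N(\ff)\le\eps_0 .
\end{equation}
The Cauchy estimates and the chain rule give
$\|(\partial^\nu G)(\ff)\|\le C_1^{|\nu|+1}\nu!$ for all multi-indices $\nu$. Expanding
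$s\mapsto G(\ff(\sigma,n+s\chi))$ at $s=0$ gives the identity of formal power series
\[
\sum_{k\ge1}\frac{s^k}{k!}\chi^k\partial_n^k\big(G(\ff)\big)
=\sum_{\nu\ne0}\frac{(\partial^\nu G)(\ff)}{\nu!}
\Big(\sum_{k\ge1}\frac{s^k}{k!}\chi^k\partial_n^k\ff\Big)^{\nu}.
\]
Taking norms of the coefficients of $s,\dots,s^K$, we obtain
$N(G(\ff))\le\sum_{l\ge1}C_1^{l+1}N(\ff)^l$. This proves \eqref{compose}.

\smallskip
2. \emph{The gain from the expansion.} Let $p(\sigma)$ be $0$, $1$, or $\beta/\lambda$.
We claim that, for $k\ge1$ and smooth $u$,
\begin{equation}\label{gain}
(n\partial_n+k+p)u=f\quad\Longrightarrow\quad
\|\chi^ku\|\le Ck^{-1/2}\|\chi^kf\| .
\end{equation}
Indeed, $u(\sigma,n)=\int_0^1t^{k+p-1}f(\sigma,tn)\dd t$, so
\[
(\chi^ku)(\sigma,n)=\int_0^1t^{k-1}\,t^{p(\sigma)}\,q_t(n)^k\,(\chi^kf)(\sigma,tn)\dd t,
\qquad q_t(n)=\frac{b^2-n^2}{b^2-t^2n^2}.
\]
We have $0\le q_t\le1$ and $|q_t'|\le 2/(b(1-t))$. Hence
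$\|q_t^k\|\le Ck^{1/4}(1-t)^{-1/4}$. Also $\|t^{p}\|\le C$ uniformly in $t\in(0,1)$, and
composition with $(\sigma,n)\mapsto(\sigma,tn)$ does not increase $\|\cdot\|$. Now
\eqref{gain} follows from $\int_0^1t^{k-1}(1-t)^{-1/4}\dd t\le Ck^{-3/4}$.

\smallskip
3. \emph{The transport equations.} For $k\ge1$, differentiating \eqref{A1} and
\eqref{A2} gives
\begin{align*}
(n\partial_n+k)\,\partial_n^k\partial_\sigma\Y
&=\partial_\sigma(\lambda^{-1}\partial_n^k\Z),\\
(n\partial_n+k+1)\,\partial_n^k\partial_n\Y&=\lambda^{-1}\partial_n^k\partial_n\Z,\\
(n\partial_n+k+\beta/\lambda)\,\partial_n^k\widetilde X
&=\l ambda^{-1}\theta'\,\partial_n^kG_1 .
\end{align*}
By \eqref{gain},
\[
|D\Y|_k\le Ck^{-1/2}\big(|D\Z|_k+|\Z|_k\big),\qquad
|\widetilde X|_k\le Ck^{-1/2}|G_1|_k .
\]
Write $M=N(D\Z)$, and let $\eta\in(0,1)$. We use these bounds for the $k$ with
$Ck^{-1/2}\le\eta$, and the smoothness of the given functions for the finitely many
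other $k$. This yields
\begin{equation}\label{transport}
N(D\Y)\le\eta\big(M+N(\Z)\big)+C_\eta\tau,\qquad
N(\widetilde X)\le\eta N(G_1)+C_\eta\tau .
\end{equation}

\smallskip
4. \emph{The elliptic system.} For $k\ge2$, the field
$\mathbf h=\chi^k\partial_n^k\Z$ vanishes to second order on $\partial Q$. So
$\mathbf h\circ\Y^{-1}$, extended by zero, is a compactly supported $C^{1,1}$ field on
$\R^2$. The Schauder estimate for the div-curl system in $\R^2$ gives
$\|D\mathbf h\|\le C\|\mathcal A[D\mathbf h]\|$.

There are two commutators to estimate. The one with the cutoff satisfies
\[
\big\|D\mathbf h-\chi^kD\partial_n^k\Z\big\|
\le Ck\big\|\chi^{k-1}\partial_n^{k}\Z\big\|\le Ck!\,|D\Z|_{k-1}.
\]
The one with the coefficients is obtained by differentiating \eqref{A3}:
\[
\chi^k\mathcal A[D\partial_n^k\Z]=\chi^k\partial_n^kG_2
-\sum_{j=1}^k\binom kj\big(\chi^j\partial_n^j\mathcal A\big)
\big[\chi^{k-j}\partial_n^{k-j}D\Z\big].
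\]
Therefore, for $k\ge2$,
\[
|D\Z|_k\le C\Big(|G_2|_k+\sum_{j=1}^k|\mathcal A|_j|D\Z|_{k-j}+|D\Z|_{k-1}\Big).
\]
Multiply by $\tau^k$, sum over $2\le k\le K$, and add the term $k=1$, which is at most
$C\tau$. We obtain
\begin{equation}\label{elliptic}
M\le C\Big(N(G_2)+\big(N(\mathcal A)+\tau\big)(1+M)\Big).
\end{equation}

\smallskip
5. \emph{Closing the estimates.} Let $\eps_0\le1$ be admissible in \eqref{compose} for
$G_1$, $G_2$, and $\mathcal A$. Suppose that $M\le\eps_0/4$. In what follows, $\eta$ is
small, $\tau$ is small depending on $\eta$, and $C$ does not depend on $\eta$. By
\eqref{lower} and \eqref{transport},
\[
N(\Z)\le C\tau,\qquad N(D\Y)\le\eta M+C_\eta\tau,\qquad N(\Y)\le C_\eta\tau .
\]
Hence $N(\Y,\Z,D\Y,D\Z)\le2M+C_\eta\tau\le\eps_0$. By \eqref{compose} and
\eqref{transport}, $N(\widetilde X)\le C\eta M+C_\eta\tau$. Applying \eqref{compose}
again gives $N(G_2)+N(\mathcal A)\le C\eta M+C_\eta\tau$. Then \eqref{elliptic} becomes
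\[
M\le C\eta M+C_\eta\tau .
\]
Fix $\eta$ with $C\eta\le\frac12$. There is then $\tau_0>0$, independent of $K$, such
that $M\le\eps_0/4$ implies $M\le\eps_0/8$ whenever $\tau\le\tau_0$. For each $K$, the
quantity $M$ is a polynomial in $\tau$ that vanishes at $\tau=0$. By continuity,
$M\le\eps_0/8$ at $\tau=\tau_0$. Since $K$ is arbitrary,
\[
\chi^k\,|\partial_n^kD\Z|\le k!\,\tau_0^{-k}\qquad\text{in $Q$, for all }k\ge1 .
\]
As $\chi>0$ in the interior of $Q$, the function $\Z(\sigma,\cdot)$ is real analytic on
$(-b,b)$. By \eqref{A1}, so is
$\partial_n\Y=\big(\Z-\Z(\sigma,0)\big)/(\lambda n)$, and hence so is
$\Y(\sigma,\cdot)$.
\end{proof}

\end{document}
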